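\documentclass[final]{siamltex}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{bm}

\newcommand{\tr}{^{\sf T}}
\newcommand{\m}[1]{{\bf{#1}}}
\newcommand{\g}[1]{\bm{#1}}
\newcommand{\C}[1]{{\cal {#1}}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{remark}{Remark}[section]

\title{Almost sure convergence of a randomly permuted inexact ADMM for
separable convex optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A randomly permuted, linearized alternating direction multiplier method (ADMM)
is analyzed for separable convex problems with a linear constraint and any
number of blocks. Each block is updated once per iteration, the nonsmooth terms
act on a copy of the variables, and there is no back substitution or other
correction. For each dual stepsize in $(0,2)$, the iterates converge almost
surely whenever a saddle point exists. The required proximal weight of a block
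is a multiple of the data of that block, and the multiple depends only on the
dual stepsize. The ergodic error is $O(1/k)$, and smooth strongly convex
problems are solved at a linear rate in mean square, with constants that do not
depend on the number of blocks. With a fixed order, the same iteration can
diverge for every proximal weight. Earlier general results for randomly permuted
ADMM concern the expected iterate on quadratic programs.
\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{RANDOMLY PERMUTED INEXACT ADMM}{RANDOMLY PERMUTED INEXACT ADMM}

\section{Introduction}

The subject of this paper is the convex program
\begin{equation}\label{Prob}
\min \; \Phi(\m{x}) = f(\m{x}) + h(\m{x})
\quad \mbox{subject to} \quad \m{Ax} = \m{b},
\end{equation}
whose variable is split into $m$ blocks $\m{x}_i \in \mathbb{R}^{n_i}$ so that
\begin{equation}\label{ProbM}
f(\m{x}) = \sum_{i=1}^m f_i(\m{x}_i), \qquad
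h(\m{x}) = \sum_{i=1}^m h_i(\m{x}_i), \qquad
\m{Ax} = \sum_{i=1}^m \m{A}_i\m{x}_i .
\end{equation}
Each $f_i$ is convex and its gradient has Lipschitz constant $\zeta_i$. Each
$h_i$ is proper, closed, and convex, so it may encode a constraint on
$\m{x}_i$. The matrices $\m{A}_i$ are arbitrary. Our standing assumption is that
the Lagrangian has a saddle point. In other words, some triple
$(\m{x}^*,\g{\lambda}^*,\g{\mu}^*)$ satisfies
\begin{equation}\label{KKT}
\m{Ax}^* = \m{b}, \qquad \g{\mu}^* \in \partial h(\m{x}^*), \qquad
\nabla f(\m{x}^*) + \g{\mu}^* + \m{A}\tr\g{\lambda}^* = \m{0}.
\end{equation}

The alternating direction multiplier method (ADMM) \cite{GM76,GlM75} minimizes
the augmented Lagrangian
\[
\Phi(\m{x}) + \langle \g{\lambda}, \m{Ax}-\m{b}\rangle
+ \frac{\rho}{2}\|\m{Ax}-\m{b}\|^2
\]
over one block after another, and then adds $\gamma\rho(\m{Ax}-\m{b})$ to
$\g{\lambda}$. The classical dual stepsize is $\gamma = 1$. For $m \ge 3$, the
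method can diverge even when $\Phi = 0$ \cite{CHYY16}.

Several repairs are known. He, Tao, and Yuan \cite{HTY12} follow the sweep
through the blocks by a Gaussian back substitution. Hager and Zhang
\cite{HZ16,HZ20} combine that step with linearized, inexact subproblems and
obtain convergence and rates for (\ref{Prob})--(\ref{ProbM}). Their back
substitution solves a system with $\m{A}_i\tr\m{A}_i$ for each $i \ge 2$, so
these blocks need independent columns. Symmetric Gauss--Seidel methods
\cite{CST17,LST19} sweep in both directions. Jacobi methods \cite{DLPY17} update
all blocks at once, with proximal weights that can grow in proportion to $m$.
The dual stepsize can be made small or diminishing \cite{BSUMM20,HL17}. Finally,
the blocks can be sampled independently, with a multiplier update after every
sample \cite{GXZ19,LM18}.

Sun, Luo, and Ye \cite{SLY20} proposed a smaller change: keep the iteration and
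visit the blocks in a new random order in every sweep. They proved that the
\emph{expected} iterate converges when $\Phi = 0$ and $\m{A}$ is square and
nonsingular. Chen, Li, Liu, and Ye \cite{CLLY19} extended this to equality
constrained convex quadratic programs. Convergence of the expectation does not
imply convergence of the iterates. Mihi\'c, Zhu, and Ye \cite{MZY21} exhibit the
difference for a variant with randomly assembled blocks. They also give a test
for almost sure convergence that must be checked for each problem, and they
leave problems with inequalities open. Cipolla and Gondzio \cite{CG20} treat
strongly convex quadratic programs by repeating the sweep before each multiplier
update. Without constraints, Li and Sun \cite{LS26} recently showed that
randomly permuted coordinate descent has the complexity of independent sampling.
Their proof rests on descent of the objective, which ADMM does not have.

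We show that a random order can replace the back substitution in an inexact
ADMM, for the whole class (\ref{Prob})--(\ref{ProbM}). The method has one sweep
per multiplier update, and the results are as follows.
\begin{itemize}
\item[(i)] For every $\gamma \in (0,2)$, the primal and dual iterates converge
almost surely to a solution of (\ref{KKT}) (Theorem~\ref{T-global}). The
condition on the proximal term of a block involves only that block.
\item[(ii)] The objective error and the infeasibility of the averaged iterates
are $O(1/k)$ in expectation, with constants independent of $m$
(Theorem~\ref{T-ergodic}).
\item[(iii)] If $h = 0$ and the augmented Lagrangian is strongly convex, then the
convergence is linear in mean square (Theorem~\ref{T-linear}). The rate involves
$\max_i\|\m{A}_i\|$ in place of $\|\m{A}\|$.
\item[(iv)] There are linear systems on which every fixed order diverges, however
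large the proximal weight is chosen in advance, and on which simultaneous
updates are slower by a factor of order $m$ (Theorem~\ref{T-order}).
\end{itemize}
To our knowledge, these are the first convergence results for a randomly
permuted ADMM with one sweep per iteration and a constant dual stepsize that
cover nonquadratic objectives or inequality constraints.

The method differs from that of \cite{SLY20} in two ways. The smooth terms are
linearized and a proximal term is added, as in the generalized BOSVS scheme of
\cite{HZ16}. The nonsmooth terms act on a copy of $\m{x}$, as the bounds do in
the solver of \cite{MZY21}. The proximal term is needed in our proof, and we do
not settle whether the iterates converge almost surely on linear systems when
$\gamma = 1$ and there is no proximal term.

The proof treats a sweep as a random preconditioner. Its mean is symmetric
\cite{SLY20} and supplies a metric for the usual ADMM estimate. The fluctuation
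about the mean need not be small. However, the part of it that is seen by the
constraint is small, and this is enough to control the one term of the estimate
that has the wrong sign.

Section~\ref{algorithm} states the algorithm. Section~\ref{sweep} estimates the
mean and the variance of a sweep. Global convergence is proved in
Section~\ref{global}, and rates are derived in Section~\ref{rates}.
Section~\ref{orders} compares the random order with deterministic updates.

\subsection{Notation}
The set of solutions of (\ref{KKT}) is $\C{W}^*$. We write $\|\cdot\|$ for the
Euclidean norm and the induced matrix norm, and
$\|\m{x}\|_{\m{G}}^2 = \m{x}\tr\m{Gx}$ for a positive semidefinite $\m{G}$. The
relation $\m{G} \preceq \m{H}$ means that $\m{H}-\m{G}$ is positive
semidefinite. A subscript $e$ indicates the error relative to a given element of
$\C{W}^*$; for example, $\m{x}_e^k = \m{x}^k - \m{x}^*$. The expectation
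conditioned on the permutations drawn before iteration $k$ is $\E_k$. The letter
$C$ stands for constants that depend only on $\gamma$.

\section{Algorithm Structure}
\label{algorithm}

We introduce a copy $\m{w}$ of $\m{x}$ and replace $h(\m{x})$ by $h(\m{w})$. The
constraint $\m{x}_i = \m{w}_i$ has multiplier $\g{\mu}_i$ and penalty
$\beta_i > 0$. If $h_i = 0$, then no copy is needed and $\beta_i = 0$ is also
allowed. In that case $\g{\mu}_i^k = \m{0}$ and $\m{w}_i^{k+1} = \m{x}_i^k$ by
convention, and terms containing $1/\beta_i$ are omitted.

For each block, choose a symmetric positive definite matrix $\m{D}_i$ with
\begin{equation}\label{Dcond}
\m{D}_i \succeq c_\gamma \left[ \rho\m{A}_i\tr\m{A}_i
+ (\zeta_i + \beta_i)\m{I} \right], \qquad
c_\gamma = \left\{
\begin{array}{cl}
64 & \mbox{if } \gamma = 1, \\
2500/(2-\gamma)^2 & \mbox{otherwise},
\end{array} \right.
\end{equation}
and put $\m{T}_i = \m{D}_i - \rho\m{A}_i\tr\m{A}_i - \beta_i\m{I}$. We have not
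optimized $c_\gamma$. The subproblem for block $i$ has the objective
\begin{align*}
\Phi_i^k(\m{u}) ={}& \langle \nabla f_i(\m{x}_i^k) + \g{\mu}_i^k, \m{u}\rangle
+ \frac{1}{2}\|\m{u}-\m{x}_i^k\|_{\m{T}_i}^2
+ \frac{\beta_i}{2}\|\m{u}-\m{w}_i^{k+1}\|^2 \\
& + \frac{\rho}{2}\|\m{A}_i\m{u} - \m{b}_i^k + \g{\lambda}^k/\rho\|^2 ,
\end{align*}
where
\[
\m{b}_i^k = \m{b} - \sum_{j \; \mathrm{before} \; i}\m{A}_j\m{x}_j^{k+1}
- \sum_{j \; \mathrm{after} \; i}\m{A}_j\m{x}_j^{k}
\]
and the order is that of the current permutation. The method is
Algorithm~\ref{ALG}.

\renewcommand\figurename{Alg.}
\begin{figure}[h]
\centering
\begin{tabular}{ll}
\hline
{\bf Parameters:} & $\rho > 0$, $\gamma \in (0,2)$, and $\beta_i$, $\m{D}_i$
satisfying (\ref{Dcond}). \\[.04in]
{\bf Start:} & $\m{x}^0$, $\g{\lambda}^0$, $\g{\mu}^0$, and $k = 0$. \\[.04in]
{\bf Step 1:} & For each $i$ with $\beta_i > 0$, \\
& \quad $\m{w}_i^{k+1} = \arg\min_{\m{u}} \{ h_i(\m{u})
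- \langle \g{\mu}_i^k, \m{u}\rangle
+ \frac{\beta_i}{2}\|\m{u}-\m{x}_i^k\|^2 \}$. \\[.04in]
{\bf Step 2:} & Draw a uniform permutation of $1,\ldots,m$, independent of the
past. \\
& For $i$ in this order, $\m{x}_i^{k+1} = \arg\min_{\m{u}} \Phi_i^k(\m{u})$.
\\[.04in]
{\bf Step 3:} & $\g{\lambda}^{k+1} = \g{\lambda}^k
+ \gamma\rho(\m{Ax}^{k+1}-\m{b})$, \quad
$\g{\mu}_i^{k+1} = \g{\mu}_i^k + \beta_i(\m{x}_i^{k+1}-\m{w}_i^{k+1})$. \\
& Increase $k$ by one and return to Step 1. \\
\hline
\end{tabular}
\caption{Randomly permuted inexact ADMM.}
\label{ALG}
\end{figure}
\renewcommand\figurename{Fig.}

The Hessian of $\Phi_i^k$ is $\m{D}_i$. If $\m{D}_i$ is a multiple of the
identity, then no linear system is solved. An iteration then costs one gradient
of $f_i$, one proximal map of $h_i$, and one product with each of $\m{A}_i$ and
$\m{A}_i\tr$, for every $i$. If $h = 0$ and all $\beta_i$ vanish, then Step~1
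disappears and Algorithm~\ref{ALG} is the direct linearized ADMM with shuffled
blocks.

Let $\m{D}$ be the block diagonal matrix formed from the $\m{D}_i$, and define
\[
\m{r}^k = \m{Ax}^k - \m{b}, \qquad
\m{s}_i^k = \g{\mu}_i^k + \beta_i(\m{x}_i^k - \m{w}_i^{k+1}), \qquad
\m{g}^k = \nabla f(\m{x}^k) + \m{s}^k + \m{A}\tr(\g{\lambda}^k + \rho\m{r}^k).
\]
The optimality condition for Step~1 is $\m{s}^k \in \partial h(\m{w}^{k+1})$. We
measure the residual in (\ref{KKT}) and the distance to an element of $\C{W}^*$
by
\begin{align}
e_k^2 &= \|\m{g}^k\|_{(\m{D}+\rho\m{A}\tr\m{A})^{-1}}^2 + \rho\|\m{r}^k\|^2
+ \sum_{i=1}^m \beta_i\|\m{x}_i^k - \m{w}_i^{k+1}\|^2, \label{ek} \\
R_k^2 &= \|\m{x}_e^k\|_{\m{D}}^2 + \rho\|\m{r}^k\|^2
+ \frac{\|\g{\lambda}_e^k\|^2}{\gamma\rho}
+ \sum_{i=1}^m \frac{\|\g{\mu}_i^k - \g{\mu}_i^*\|^2}{\beta_i} . \label{Rk}
\end{align}
If $e_k = 0$, then $\m{w}^{k+1} = \m{x}^k$, $\m{s}^k = \g{\mu}^k$, and
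$\m{r}^k$ and $\m{g}^k$ vanish, so
$(\m{x}^k,\g{\lambda}^k,\g{\mu}^k) \in \C{W}^*$.

A change of variables simplifies the analysis. Replace $\m{x}$, $\m{w}$,
$\g{\mu}$, $\g{\lambda}$, $\m{A}$, $\m{b}$ by $\m{D}^{1/2}\m{x}$,
$\m{D}^{1/2}\m{w}$, $\m{D}^{-1/2}\g{\mu}$, $\g{\lambda}/\sqrt{\rho}$,
$\sqrt{\rho}\,\m{AD}^{-1/2}$, $\sqrt{\rho}\,\m{b}$, and transform $f$ and $h$
accordingly. This makes $\rho = 1$ and $\m{D} = \m{I}$. The scalars $\beta_i$ and
$\zeta_i$ become the blocks $\beta_i\m{D}_i^{-1}$ and $\zeta_i\m{D}_i^{-1}$ of
block diagonal matrices $\g{\Theta}$ and $\g{\Lambda}$. \emph{The lemmas and
proofs in Sections~$\ref{sweep}$--$\ref{rates}$ use the new variables, while the
theorems are stated in the original ones.}

Put $\m{Q} = \m{A}\tr\m{A}$, let $\m{Q}_0$ be its block diagonal part, and let
$\omega = 1/c_\gamma$. Condition (\ref{Dcond}) gives
\begin{equation}\label{omega}
\m{Q}_0 + \g{\Lambda} + \g{\Theta} \preceq \omega\m{I}, \qquad
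\omega \le \min\{1/64, \; (2-\gamma)/8\}.
\end{equation}
The function $f$ lies below its linearization plus
$\frac{1}{2}\|\cdot\|_{\g{\Lambda}}^2$. With
$\m{d}^k = \m{x}^k - \m{x}^{k+1}$, Step~2 reads
\begin{equation}\label{GS}
\m{d}_i^k = \m{g}_i^k - \m{A}_i\tr \sum_{j \; \mathrm{before} \; i}
\m{A}_j\m{d}_j^k .
\end{equation}
Thus $\m{d}^k$ is a linear function of $\m{g}^k$, and $\m{g}^k$ is determined
before the permutation is drawn.

\section{Mean and Variance of a Sweep}
\label{sweep}

In this section $\m{g}$ is a fixed vector and $\m{d}$ is the solution of
(\ref{GS}) for a uniform random permutation $\sigma$. We write (\ref{GS}) as
$\m{L}_\sigma\m{d} = \m{g}$. The diagonal blocks of $\m{L}_\sigma$ are identity
matrices, and its $(i,j)$ block is $\m{A}_i\tr\m{A}_j$ if $j$ comes before $i$
and zero if $j$ comes after $i$. Since
$\m{L}_\sigma + \m{L}_\sigma\tr = 2\m{I} + \m{Q} - \m{Q}_0$, we have
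\begin{equation}\label{energy}
2\langle \m{g},\m{d}\rangle
= \|\m{d}\|_{\m{Q}}^2 + 2\|\m{d}\|^2 - \|\m{d}\|_{\m{Q}_0}^2 .
\end{equation}
Define
\[
\m{B} = \E\,\m{L}_\sigma^{-1}, \qquad
\bar{\m{d}} = \E\,\m{d} = \m{Bg}.
\]
As observed in \cite{SLY20}, $\m{B}$ is symmetric because reversing the order
transposes $\m{L}_\sigma$. It is positive definite by (\ref{energy}) and
(\ref{omega}). We set $\m{P} = \m{B}^{-1}$.

The next lemma compares a sweep with the same sweep with one block left out.
Couplings of this kind are familiar from the stability analysis of stochastic
gradient methods \cite{HRS16}. Let $\varphi(s) = (1-e^{-s})/s$, with
$\varphi(0) = 1$.

\begin{lemma}\label{L-sweep}
For every $\m{g}$,
\begin{equation}\label{variance}
\E\|\m{d}-\bar{\m{d}}\|_{\m{Q}}^2 \le \omega\,\E\|\m{d}\|^2 .
\end{equation}
Moreover,
$(1+\omega)^{-1}\varphi(\m{Q}) \preceq \m{B} \preceq (1+\omega)\varphi(\m{Q})$.
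In particular,
\begin{equation}\label{Pbounds}
\m{I} \preceq (1+\omega)\m{P}, \qquad
\m{Q} \preceq (1+\omega)\m{P}, \qquad
\m{P} \preceq (1+\omega)(\m{I}+\m{Q}).
\end{equation}
\end{lemma}

\begin{proof}
Generate $\sigma$ by sorting independent uniform times
$t_1,\ldots,t_m \in [0,1]$, and put
\[
\m{y}(t) = \sum_{j \,:\, t_j \le t} \m{A}_j\m{d}_j .
\]
By (\ref{GS}), the process $\m{y}$ starts at $\m{0}$, and at time $t_j$ it is
replaced by
\[
(\m{I}-\m{A}_j\m{A}_j\tr)\m{y} + \m{A}_j\m{g}_j .
\]
This affine map is nonexpansive since $\|\m{A}_j\|^2 \le \omega$. Let
$\m{y}^{(i)}$ be the process in which the update at time $t_i$ is skipped. It
does not depend on $t_i$, and it agrees with $\m{y}$ before $t_i$. At time $t_i$
the two processes differ by $\m{A}_i\m{d}_i$, and afterwards the same maps are
applied to both. Hence, almost surely,
\begin{equation}\label{loo}
\m{d}_i = \m{g}_i - \m{A}_i\tr\m{y}^{(i)}(t_i), \qquad
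\|\m{y}(t)-\m{y}^{(i)}(t)\| \le \sqrt{\omega}\,\|\m{d}_i\|\,1_{\{t_i \le t\}} .
\end{equation}

The Efron--Stein inequality \cite[Theorem~3.1]{BLM13} states that the variance
of a square integrable function $Y$ of independent variables $t_1,\ldots,t_m$ is
at most $\sum_i \E(Y-Y_i)^2$, for any square integrable functions $Y_i$ that do
not depend on $t_i$. Apply it to each coordinate of $\m{y}(1) = \m{Ad}$, with
$\m{y}^{(i)}(1)$ in the role of $Y_i$. By (\ref{loo}), the result is
(\ref{variance}).

Next, put $\m{v}_i(t) = \E[1_{\{t_i \le t\}}\m{d}_i]$. Then
$\m{v}(0) = \m{0}$, $\m{v}(1) = \m{Bg}$, and $\E\,\m{y}(t) = \m{Av}(t)$. Since
$t_i$ is uniform and independent of $\m{y}^{(i)}$, the first relation in
(\ref{loo}) gives
\[
\m{v}_i(t) = \int_0^t \left( \m{g}_i - \m{A}_i\tr\,\E\,\m{y}^{(i)}(s) \right) ds .
\]
Therefore
\[
\m{v}' = \m{g} - \m{Qv} + \g{\xi}, \qquad \mbox{where} \quad
\g{\xi}_i(t) = \m{A}_i\tr\,\E[\m{y}(t)-\m{y}^{(i)}(t)] .
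\]
By (\ref{loo}) and the Cauchy--Schwarz inequality,
$\|\g{\xi}_i(t)\|^2 \le \omega^2 t\,\E\|\m{d}_i\|^2$. Also,
$(2-\omega)\E\|\m{d}\|^2 \le 2\m{g}\tr\m{Bg}$ by (\ref{energy}). It follows that
\[
\int_0^1 \|\g{\xi}(t)\|^2\,dt \le \frac{\omega^2}{2-\omega}\,\m{g}\tr\m{Bg} .
\]
Solving the differential equation, we obtain
\[
\m{Bg} - \varphi(\m{Q})\m{g} = \int_0^1 e^{-(1-t)\m{Q}}\g{\xi}(t)\,dt .
\]
For $s \ge 0$ we have $\int_0^1 e^{-2(1-t)s}dt = \varphi(2s) \le \varphi(s)$. The
Cauchy--Schwarz inequality along each eigenvector of $\m{Q}$ thus yields
\[
\|\varphi(\m{Q})^{-1/2}(\m{B}-\varphi(\m{Q}))\m{g}\|^2
\le \frac{\omega^2}{2-\omega}\,\m{g}\tr\m{Bg} .
\]
Let $\theta > 0$ be an eigenvalue of
$\varphi(\m{Q})^{-1/2}\m{B}\varphi(\m{Q})^{-1/2}$, and choose $\m{g}$ so that
$\varphi(\m{Q})^{1/2}\m{g}$ is a corresponding unit eigenvector. The last
inequality gives
\[
\frac{(\theta-1)^2}{\theta} \le \frac{\omega^2}{2-\omega}
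\le \frac{\omega^2}{1+\omega},
\]
which means that $(1+\omega)^{-1} \le \theta \le 1+\omega$. Finally,
(\ref{Pbounds}) follows from $\max\{1,s\} \le 1/\varphi(s) \le 1+s$.
\end{proof}

\section{Global Convergence}
\label{global}

Fix $(\m{x}^*,\g{\lambda}^*,\g{\mu}^*) \in \C{W}^*$ and define
\begin{equation}\label{Vk}
V_k = \|\m{x}_e^k\|_{\m{P}}^2 + (1-\gamma)\|\m{r}^k\|^2
+ \frac{1}{\gamma}\|\g{\lambda}_e^k\|^2
+ \|\g{\mu}_e^k\|_{\g{\Theta}^{-1}}^2 .
\end{equation}
Note that $\m{r}^k = \m{Ax}_e^k$. By (\ref{omega}) and (\ref{Pbounds}),
\[
\m{P} + (1-\gamma)\m{Q} \succeq \frac{2-\gamma}{2}\,\m{P}
\succeq \frac{2-\gamma}{4(1+\omega)}(\m{I}+\m{Q}).
\]
Together with the upper bound in (\ref{Pbounds}), this shows that
\begin{equation}\label{equiv}
\frac{2-\gamma}{5}\,R_k^2 \le V_k \le 3R_k^2 .
\end{equation}
We also use the nonnegative convex functions
\begin{align*}
\Delta_f(\m{x}) &= f(\m{x}) - f(\m{x}^*)
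- \langle \nabla f(\m{x}^*), \m{x}-\m{x}^*\rangle, \\
\Delta_h(\m{w}) &= h(\m{w}) - h(\m{x}^*)
- \langle \g{\mu}^*, \m{w}-\m{x}^*\rangle ,
\end{align*}
and the gap $G_k = \Delta_f(\m{x}^{k+1}) + \Delta_h(\m{w}^{k+1})$. Each iterate
takes finitely many values, so all expectations below are finite.

The first lemma is the standard computation for a proximal ADMM, carried out in
the metric $\m{P}$.

\begin{lemma}\label{L-decay}
For every $k \ge 0$,
\begin{align*}
\E_k V_{k+1} \le{}& V_k - 2\E_k G_k - (2-\gamma)\|\m{r}^k\|^2
- \|\m{x}^k-\m{w}^{k+1}\|_{\g{\Theta}}^2 \\
& - (1-2\omega)\E_k\|\m{d}^k\|^2 + (1+\omega)\E_k\|\m{d}^k\|_{\m{Q}}^2 .
\end{align*}
\end{lemma}

\begin{proof}
We omit the index $k$, mark the index $k+1$ by a plus sign, and write $\m{w}$
for $\m{w}^{k+1}$. With $\m{s}_e = \m{s}-\g{\mu}^*$, (\ref{KKT}) gives
\begin{equation}\label{gsplit}
\m{g} = [\nabla f(\m{x}) - \nabla f(\m{x}^*)] + \m{s}_e
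+ \m{A}\tr(\g{\lambda}_e + \m{r}).
\end{equation}
Since $\m{P}\,\E_k\m{d} = \m{g}$ and $\m{x}_e = \m{x}_e^+ + \m{d}$, we have
\begin{equation}\label{d1}
\E_k\|\m{x}_e^+\|_{\m{P}}^2 = \|\m{x}_e\|_{\m{P}}^2
- 2\E_k\langle \m{x}_e^+,\m{g}\rangle
+ \E_k\left[ \|\m{d}\|_{\m{P}}^2 - 2\langle\m{g},\m{d}\rangle \right].
\end{equation}
We treat the three parts of (\ref{gsplit}) separately.

Convexity gives
$f(\m{x}) - f(\m{x}^*) \le \langle\nabla f(\m{x}),\m{x}_e\rangle$, and smoothness
gives $f(\m{x}^+) - f(\m{x}) \le -\langle\nabla f(\m{x}),\m{d}\rangle
+ \frac{1}{2}\|\m{d}\|_{\g{\Lambda}}^2$. Hence
\begin{equation}\label{d2}
-2\langle \m{x}_e^+, \nabla f(\m{x}) - \nabla f(\m{x}^*)\rangle
\le -2\Delta_f(\m{x}^+) + \|\m{d}\|_{\g{\Lambda}}^2 .
\end{equation}

Since $\g{\mu}_e^+ = \g{\mu}_e + \g{\Theta}(\m{x}^+-\m{w})$ and
$\g{\mu}_e = \m{s}_e - \g{\Theta}(\m{x}-\m{w})$, expanding the square gives
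\[
\|\g{\mu}_e^+\|_{\g{\Theta}^{-1}}^2 = \|\g{\mu}_e\|_{\g{\Theta}^{-1}}^2
+ 2\langle\m{s}_e,\m{x}^+-\m{w}\rangle + \|\m{d}\|_{\g{\Theta}}^2
- \|\m{x}-\m{w}\|_{\g{\Theta}}^2 .
\]
Blocks with $\beta_i = 0$ contribute zero to every term. The inclusion
$\m{s} \in \partial h(\m{w})$ implies
$\langle\m{s}_e,\m{w}-\m{x}^*\rangle \ge \Delta_h(\m{w})$. Therefore
\begin{equation}\label{d3}
\|\g{\mu}_e^+\|_{\g{\Theta}^{-1}}^2 - 2\langle\m{x}_e^+,\m{s}_e\rangle
\le \|\g{\mu}_e\|_{\g{\Theta}^{-1}}^2 - 2\Delta_h(\m{w})
+ \|\m{d}\|_{\g{\Theta}}^2 - \|\m{x}-\m{w}\|_{\g{\Theta}}^2 .
\end{equation}

Finally, $\m{Ax}_e^+ = \m{r}^+$,
$\g{\lambda}_e^+ = \g{\lambda}_e + \gamma\m{r}^+$, and
$-2\langle\m{r}^+,\m{r}\rangle
= \|\m{d}\|_{\m{Q}}^2 - \|\m{r}\|^2 - \|\m{r}^+\|^2$. Thus
\begin{equation}\label{d4}
\frac{\|\g{\lambda}_e^+\|^2}{\gamma} + (1-\gamma)\|\m{r}^+\|^2
- 2\langle\m{x}_e^+,\m{A}\tr(\g{\lambda}_e+\m{r})\rangle
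= \frac{\|\g{\lambda}_e\|^2}{\gamma} + \|\m{d}\|_{\m{Q}}^2 - \|\m{r}\|^2 .
\end{equation}

Take expectations in (\ref{d2})--(\ref{d4}) and combine them with (\ref{d1}). By
(\ref{energy}), the terms in $\m{d}$ add up to
\[
\|\m{d}\|_{\m{P}}^2 - 2\|\m{d}\|^2
+ \|\m{d}\|_{\m{Q}_0+\g{\Lambda}+\g{\Theta}}^2 .
\]
By (\ref{omega}) and (\ref{Pbounds}), this is at most
$(1+\omega)\|\m{d}\|_{\m{Q}}^2 - (1-2\omega)\|\m{d}\|^2$. It remains to write
$-\|\m{r}\|^2 = (1-\gamma)\|\m{r}\|^2 - (2-\gamma)\|\m{r}\|^2$.
\end{proof}

The last term in Lemma~\ref{L-decay} can exceed the negative terms in a single
iteration, because $\|\m{Q}\|$ may be of order $m$. We will show that it is
absorbed after summing over $k$. Only the large eigenvalues of $\m{BQ}$ cause
difficulty, and along each of them the iteration reduces to the following scalar
recurrence. For a sequence $q$, let
$|q|_K = (\sum_{k=0}^{K-1}(q^k)^2)^{1/2}$.

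\begin{lemma}\label{L-filter}
Let $1/2 \le \epsilon \le 1+\omega$, and suppose that real sequences satisfy
\begin{equation}\label{scalar}
a^{k+1} = a^k - \epsilon(u^k+\nu^k), \qquad
u^{k+1} = u^k - \epsilon(u^k+\nu^k) + \gamma a^{k+1} + q^k
\end{equation}
for $k \ge 0$. Then for every $K \ge 1$,
\[
(\epsilon - 1/2)^{1/2}\,|u|_K \le (c_\gamma/12)^{1/2}
\left( |u^0| + |a^0| + |q|_{K-1} + \epsilon|\nu|_{K-1} \right).
\]
\end{lemma}

\begin{proof}
The values $u^0,\ldots,u^{K-1}$ do not depend on $q^k$ or $\nu^k$ for
$k \ge K-1$, so we may set these to zero. Let $\hat{u}(z) = \sum_k u^kz^k$, and
define $\hat{q}$ and $\hat{\nu}$ in the same way. Eliminating $a$ from
(\ref{scalar}) gives
\begin{equation}\label{ztrans}
\chi(z)\hat{u} = (1-z)(u^0 + z\hat{q}) + \gamma z a^0
- \epsilon z(1+\gamma-z)\hat{\nu},
\end{equation}
where
\[
\chi(z) = (1-z)^2 + \epsilon z(1+\gamma-z)
= 1 - (2-(1+\gamma)\epsilon)z + (1-\epsilon)z^2 .
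\]
Put $\vartheta = \chi(-1)/4 = 1-(2+\gamma)\epsilon/4$. By (\ref{omega}),
$\vartheta \ge (2-\gamma)/8$. Since also $\chi(1) = \gamma\epsilon > 0$ and
$|1-\epsilon| < 1$, the Schur--Cohn test shows that $\chi$ has no zero with
$|z| \le 1$.

On the unit circle, let $t = |1-z|^2/4 \in [0,1]$. Then
\begin{equation}\label{circle}
|1+\gamma-z|^2 = \gamma^2(1-t) + (2+\gamma)^2t, \qquad
|\chi(z)|^2 = (\alpha_1-\alpha_2)^2 + \alpha_3,
\end{equation}
where $\alpha_1 = \epsilon\gamma(1-t)$, $\alpha_2 = 4\vartheta t$, and
$\alpha_3 = 4\epsilon^2t(1-t)$. The second formula comes from the real and
imaginary parts of $\chi(z)/z$. The first shows that $|1-z|$ and $\gamma$ are at
most $|1+\gamma-z|$. By (\ref{ztrans}), Parseval's identity, and the triangle
inequality, it suffices to prove that
\begin{equation}\label{gain}
(\epsilon-1/2)\,\frac{|1+\gamma-z|^2}{|\chi(z)|^2} \le \frac{c_\gamma}{12}
\qquad \mbox{for } |z| = 1 .
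\end{equation}

{\bf Case 1.} Suppose that $\gamma = 1$, so $c_\gamma/12 = 16/3$. Here
$|1+\gamma-z|^2 \le 9$ and
\[
|\chi(z)|^2 = \epsilon^3 + (1-\epsilon)(4t-\epsilon)^2 .
\]
For $\epsilon \le 1$, the left side of (\ref{gain}) is at most
$9(\epsilon-1/2)/\epsilon^3$, whose maximum is $16/3$, attained at
$\epsilon = 3/4$. For $1 < \epsilon \le 65/64$, the minimum of $|\chi|^2$ is
$(4-3\epsilon)^2$, attained at $t = 1$. The left side of (\ref{gain}) is then at
most $9(33/64)(64/61)^2 < 16/3$.

{\bf Case 2.} Suppose that $\gamma \ne 1$. Since $\epsilon \ge 1/2$, we have
$\gamma\vartheta \le \gamma(6-\gamma)/8 \le 1$, and so
$2\alpha_1\alpha_2 = (2\gamma\vartheta/\epsilon)\alpha_3 \le 4\alpha_3$. Hence
$\alpha_1^2+\alpha_2^2+\alpha_3 \le 5|\chi(z)|^2$. Multiplying the first formula
in (\ref{circle}) by $(1-t)+t$ gives
\begin{align*}
|1+\gamma-z|^2 &= \gamma^2(1-t)^2 + (2+\gamma)^2t^2
+ [\gamma^2+(2+\gamma)^2]\,t(1-t) \\
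&\le 4\alpha_1^2 + \vartheta^{-2}\alpha_2^2 + 20\alpha_3
\le \frac{80}{(2-\gamma)^2}(\alpha_1^2+\alpha_2^2+\alpha_3)
\le \frac{400\,|\chi(z)|^2}{(2-\gamma)^2} .
\end{align*}
Since $400(\epsilon-1/2) \le 400(33/64) < 2500/12$, we obtain (\ref{gain}).
\end{proof}

The three lemmas combine to give the estimate from which the convergence
theorems follow.

\begin{lemma}\label{L-key}
For every $K \ge 1$,
\begin{equation}\label{key}
\E V_K + \sum_{k=0}^{K-1}\E\left[ 2G_k + (2-\gamma)\|\m{r}^k\|^2
+ \frac{\|\m{x}^k-\m{w}^{k+1}\|_{\g{\Theta}}^2}{4}
+ \frac{\|\m{d}^k\|^2}{20} \right] \le 5c_\gamma R_0^2 .
\end{equation}
In addition,
\begin{equation}\label{key2}
\sum_{k=0}^\infty \E\left[ \|\m{d}^k\|_{\m{Q}}^2 + e_k^2 \right] \le CR_0^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\m{p}^k = \nabla f(\m{x}^k) + \m{s}^k$. The definitions of $\m{g}^k$ and
$\g{\lambda}^{k+1}$ give
\begin{equation}\label{vecrec}
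\begin{aligned}
\m{A}\tr\m{r}^{k+1} &= \m{A}\tr\m{r}^k - \m{Qd}^k, \\
\m{g}^{k+1} &= \m{g}^k - \m{Qd}^k + \gamma\m{A}\tr\m{r}^{k+1}
+ (\m{p}^{k+1}-\m{p}^k).
\end{aligned}
\end{equation}
Choose an orthogonal matrix $\m{U}$ with
$\m{U}\tr\m{B}^{1/2}\m{QB}^{1/2}\m{U} = \mathrm{diag}(\epsilon_j)$. By
(\ref{Pbounds}), $0 \le \epsilon_j \le 1+\omega$. With
$\bar{\m{d}}^k = \E_k\m{d}^k = \m{Bg}^k$, define
\begin{align*}
\m{u}^k &= \m{U}\tr\m{B}^{1/2}\m{g}^k, &
\g{\nu}^k &= \m{U}\tr\m{B}^{-1/2}(\m{d}^k-\bar{\m{d}}^k), \\
\m{a}^k &= \m{U}\tr\m{B}^{1/2}\m{A}\tr\m{r}^k, &
\m{q}^k &= \m{U}\tr\m{B}^{1/2}(\m{p}^{k+1}-\m{p}^k).
\end{align*}
Then $\m{U}\tr\m{B}^{1/2}\m{Qd}^k
= \mathrm{diag}(\epsilon_j)(\m{u}^k+\g{\nu}^k)$. By (\ref{vecrec}), the $j$th
components satisfy (\ref{scalar}) with $\epsilon = \epsilon_j$, for every
realization of the permutations. Furthermore,
\begin{equation}\label{norms}
\|\m{u}^k\|^2 = \langle\m{g}^k,\bar{\m{d}}^k\rangle, \quad
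\sum_j\epsilon_j(u_j^k)^2 = \|\bar{\m{d}}^k\|_{\m{Q}}^2, \quad
\sum_j\epsilon_j(\nu_j^k)^2 = \|\m{d}^k-\bar{\m{d}}^k\|_{\m{Q}}^2 .
\end{equation}
We estimate the following sums, each taken over $0 \le k < K$:
\begin{align*}
S_1 &= \sum_k \E\|\m{d}^k\|^2, &
S_2 &= \sum_k \E\|\m{x}^k-\m{w}^{k+1}\|_{\g{\Theta}}^2, \\
S_3 &= \sum_k \E\|\m{d}^k\|_{\m{Q}}^2, &
S_4 &= \sum_k \E\sum_{j \,:\, \epsilon_j > 1/2}(\epsilon_j-1/2)(u_j^k)^2 .
\end{align*}

First, we bound $S_3$ in terms of $S_4$. By (\ref{variance}) and (\ref{norms}),
\[
\E_k\|\m{d}^k\|_{\m{Q}}^2 \le \omega\E_k\|\m{d}^k\|^2
+ \frac{1}{2}\|\m{u}^k\|^2
+ \sum_{j \,:\, \epsilon_j > 1/2}(\epsilon_j-1/2)(u_j^k)^2 .
\]
By (\ref{energy}) and (\ref{norms}),
\begin{equation}\label{ubound}
\|\m{u}^k\|^2 \le \frac{1}{2}\E_k\|\m{d}^k\|_{\m{Q}}^2 + \E_k\|\m{d}^k\|^2 .
\end{equation}
Summing, we obtain $S_3 \le \omega S_1 + S_3/4 + S_1/2 + S_4$, that is,
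\begin{equation}\label{S3}
S_3 \le \frac{4}{3}\left[ (1/2+\omega)S_1 + S_4 \right].
\end{equation}

Next, we bound the inputs of the recurrence. By (\ref{variance}) and
(\ref{norms}),
\begin{equation}\label{in1}
\E_k\sum_j\epsilon_j^2(\nu_j^k)^2 \le (1+\omega)\,\omega\,\E_k\|\m{d}^k\|^2 .
\end{equation}
Since $\g{\mu}^{k+1} = \m{s}^k + \g{\Theta}(\m{x}^{k+1}-\m{x}^k)$, we have
\[
\m{p}^{k+1}-\m{p}^k
= [\nabla f(\m{x}^{k+1}) + \g{\Theta}\m{x}^{k+1}]
- [\nabla f(\m{x}^k) + \g{\Theta}\m{x}^k]
+ \g{\Theta}(\m{x}^{k+1}-\m{w}^{k+2}).
\]
The convex function $f + \frac{1}{2}\|\cdot\|_{\g{\Theta}}^2$ has an
$\omega$-Lipschitz gradient by (\ref{omega}), and
$\m{B} \preceq (1+\omega)\m{I}$. Hence
\begin{equation}\label{in2}
\|\m{q}^k\| \le \sqrt{1+\omega}\left( \omega\|\m{d}^k\|
+ \sqrt{\omega}\,\|\m{x}^{k+1}-\m{w}^{k+2}\|_{\g{\Theta}} \right).
\end{equation}

For the initial values, the monotonicity of $\partial h$ gives
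$\langle\m{s}_e^0,\m{w}^1-\m{x}^*\rangle \ge 0$. Since
$\g{\Theta}(\m{w}^1-\m{x}^*) = \g{\Theta}\m{x}_e^0 + \g{\mu}_e^0 - \m{s}_e^0$, it
follows that $\|\m{s}_e^0\|_{\g{\Theta}^{-1}} \le \|\m{x}_e^0\|_{\g{\Theta}}
+ \|\g{\mu}_e^0\|_{\g{\Theta}^{-1}}$, and so
\[
\|\m{s}_e^0\| \le \omega\|\m{x}_e^0\|
+ \sqrt{\omega}\,\|\g{\mu}_e^0\|_{\g{\Theta}^{-1}} .
\]
Both $\m{B}$ and $\m{ABA}\tr$ have norm at most $1+\omega$. By (\ref{gsplit})
and the Cauchy--Schwarz inequality,
\begin{align}
\|\m{u}^0\| + \|\m{a}^0\| &\le \sqrt{1+\omega}\left( 2\omega\|\m{x}_e^0\|
+ \sqrt{\omega}\,\|\g{\mu}_e^0\|_{\g{\Theta}^{-1}}
+ \|\g{\lambda}_e^0\| + 2\|\m{r}^0\| \right) \nonumber \\
&\le \sqrt{(1+\omega)(4\omega^2+\omega+\gamma+4)}\;R_0 \le \frac{5}{2}R_0 .
\label{in3}
\end{align}

Apply Lemma~\ref{L-filter} to each $j$ with $\epsilon_j > 1/2$, and use
Minkowski's inequality for the sum over $j$ and for the expectation. The lemma
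involves $\m{q}^k$ only for $k \le K-2$, so the last term in (\ref{in2}) is
accounted for by $S_2$. From (\ref{in1})--(\ref{in3}) we get
\[
\sqrt{S_4} \le \sqrt{\frac{c_\gamma}{12}}\left[ \frac{5}{2}R_0
+ \sqrt{(1+\omega)\omega}\left( (1+\sqrt{\omega})\sqrt{S_1} + \sqrt{S_2}
\right) \right].
\]
Since $c_\gamma\omega = 1$ and $\omega \le 1/64$, we have
$c_\gamma(1+\omega)\omega/12 \le 65/768$ and $1+\sqrt{\omega} \le 9/8$. The
inequality $(p_1+p_2+p_3)^2 \le 6p_1^2 + \frac{3}{2}p_2^2 + 6p_3^2$ now gives
\[
S_4 \le \frac{25}{8}c_\gamma R_0^2 + 0.161\,S_1 + 0.51\,S_2 .
\]
Substituting in (\ref{S3}) and using $4(1+\omega)/3 \le 65/48$, we find that
\begin{equation}\label{absorb}
(1+\omega)S_3 \le 0.917\,S_1 + 0.7\,S_2 + 4.25\,c_\gamma R_0^2 .
\end{equation}

Take expectations in Lemma~\ref{L-decay}, sum over $0 \le k < K$, and insert
(\ref{absorb}). Since $1-2\omega-0.917 \ge 1/20$ and
$V_0 \le 3R_0^2 \le 0.75\,c_\gamma R_0^2$, this proves (\ref{key}). By
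(\ref{key}) and (\ref{absorb}), $S_1$, $S_2$, and $S_3$ are at most $CR_0^2$ for
all $K$. Finally, (\ref{Pbounds}) gives
$\|\m{g}^k\|_{(\m{I}+\m{Q})^{-1}}^2 \le (1+\omega)\|\m{u}^k\|^2$, so
(\ref{key2}) follows from (\ref{ubound}) and (\ref{key}).
\end{proof}

We can now prove the main result. The last part of the argument is the usual one
for stochastic quasi-Fej\'er sequences \cite{CP15}.

\begin{theorem}\label{T-global}
Suppose that $\C{W}^*$ is nonempty, $\gamma \in (0,2)$, and $(\ref{Dcond})$
holds. Then for any number of blocks and any starting point, the iterates
$(\m{x}^k,\g{\lambda}^k,\g{\mu}^k)$ of Algorithm~$\ref{ALG}$ converge almost
surely to a random element of $\C{W}^*$, and $\m{w}^k$ has the same limit as
$\m{x}^k$.
\end{theorem}

\begin{proof}
Write $\m{z}^k = (\m{x}^k,\g{\lambda}^k,\g{\mu}^k)$. By (\ref{equiv}), we have
$V_k = \|\m{z}^k-\m{z}^*\|_V^2$ for a norm $\|\cdot\|_V$ that does not depend on
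$\m{z}^* \in \C{W}^*$. Lemma~\ref{L-decay} gives
\[
\E_kV_{k+1} \le V_k + (1+\omega)\E_k\|\m{d}^k\|_{\m{Q}}^2 ,
\]
and by (\ref{key2}), the last term is almost surely summable. The
Robbins--Siegmund theorem \cite{RS71} states that a nonnegative adapted sequence
with $\E_kV_{k+1} \le V_k + \eta_k$, where $\eta_k \ge 0$ is adapted and almost
surely summable, converges almost surely. Apply it to each $\m{z}^*$ in a
countable dense subset of $\C{W}^*$. By the triangle inequality, there is an
event of probability one on which $\|\m{z}^k-\m{z}^*\|_V$ converges for every
$\m{z}^* \in \C{W}^*$. By (\ref{key2}), we may also assume that $e_k \to 0$ on
this event.

Fix an outcome in the event. The sequence $\m{z}^k$ is bounded, so a subsequence
converges to some $\m{z}^\infty$. Since $e_k \to 0$, the vectors $\m{g}^k$,
$\m{r}^k$, $\m{x}^k-\m{w}^{k+1}$, and $\m{s}^k-\g{\mu}^k$ tend to zero. The graph
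of $\partial h$ is closed and contains $(\m{w}^{k+1},\m{s}^k)$, and $\nabla f$ is
continuous. Hence $\m{z}^\infty$ satisfies (\ref{KKT}). Consequently,
$\|\m{z}^k-\m{z}^\infty\|_V$ converges, and its limit is zero.
\end{proof}

\section{Convergence Rates}
\label{rates}

Define the averages
\[
\bar{\m{x}}^K = \frac{1}{K}\sum_{k=1}^K\m{x}^k, \qquad
\bar{\m{w}}^K = \frac{1}{K}\sum_{k=1}^K\m{w}^k .
\]

\begin{theorem}\label{T-ergodic}
Under the hypotheses of Theorem~$\ref{T-global}$, let
$(\m{x}^*,\g{\lambda}^*,\g{\mu}^*) \in \C{W}^*$, let $R_0$ be given by
$(\ref{Rk})$, and put
$N_*^2 = \|\g{\lambda}^*\|^2/\rho + \sum_i\|\g{\mu}_i^*\|^2/\beta_i$. Then for
every $K \ge 1$,
\begin{align}
\E\left[ \rho\|\m{A}\bar{\m{x}}^K-\m{b}\|^2
+ \sum_{i=1}^m\beta_i\|\bar{\m{x}}_i^K-\bar{\m{w}}_i^K\|^2 \right]
&\le \frac{CR_0^2}{K^2}, \label{feas} \\
\E\left| f(\bar{\m{x}}^K) + h(\bar{\m{w}}^K) - \Phi(\m{x}^*) \right|
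&\le \frac{CR_0(R_0+N_*)}{K}, \label{obj} \\
\E\min_{0 \le k < K}e_k^2 &\le \frac{CR_0^2}{K} . \label{best}
\end{align}
The constant $C$ depends only on $\gamma$.
\end{theorem}

\begin{proof}
Summing the updates in Step~3 gives
\[
\m{A}\bar{\m{x}}^K-\m{b} = \frac{\g{\lambda}^K-\g{\lambda}^0}{\gamma K}, \qquad
\g{\Theta}(\bar{\m{x}}^K-\bar{\m{w}}^K) = \frac{\g{\mu}^K-\g{\mu}^0}{K} .
\]
By (\ref{equiv}) and (\ref{key}), $\E R_K^2 \le CR_0^2$, and (\ref{feas})
follows. By (\ref{KKT}),
\[
f(\bar{\m{x}}^K) + h(\bar{\m{w}}^K) - \Phi(\m{x}^*)
= \Delta_f(\bar{\m{x}}^K) + \Delta_h(\bar{\m{w}}^K)
- \langle\g{\lambda}^*,\m{A}\bar{\m{x}}^K-\m{b}\rangle
- \langle\g{\mu}^*,\bar{\m{x}}^K-\bar{\m{w}}^K\rangle .
\]
By convexity, $0 \le \Delta_f(\bar{\m{x}}^K) + \Delta_h(\bar{\m{w}}^K)
\le K^{-1}\sum_{k<K}G_k$. Thus (\ref{obj}) follows from (\ref{key}),
(\ref{feas}), and the Cauchy--Schwarz inequality. The bound (\ref{best}) follows
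from (\ref{key2}).
\end{proof}

\begin{remark}
With $\m{D}_i = c_\gamma(\rho\|\m{A}_i\|^2+\zeta_i+\beta_i)\m{I}$, the primal part
of $R_0^2$ is
\[
\rho\|\m{Ax}^0-\m{b}\|^2 + c_\gamma\sum_{i=1}^m
(\rho\|\m{A}_i\|^2+\zeta_i+\beta_i)\|\m{x}_i^0-\m{x}_i^*\|^2 .
\]
Hence, the distance to the solution is weighted by the norms of the individual
blocks and not by $\|\m{A}\|$. The cost of the copy is the term in $\g{\mu}$,
which depends on the size of a subgradient of $h$ at the solution and is absent
when no copy is used.
\end{remark}

For smooth problems, Lemma~\ref{L-key} also gives a linear rate.

\begin{theorem}\label{T-linear}
In addition to the hypotheses of Theorem~$\ref{T-global}$, suppose that $h = 0$,
$\beta_i = 0$ for all $i$, $\m{A} \ne \m{0}$, and
\[
f(\m{x}) + \frac{\rho}{2}\|\m{Ax}-\m{b}\|^2 - \frac{\tau_1}{2}\|\m{x}\|_{\m{D}}^2
\]
is convex for some $\tau_1 > 0$. Let $\tau_2$ be the smallest positive eigenvalue
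of $\rho\m{D}^{-1}\m{A}\tr\m{A}$, and define $R_k$ using the solution $\m{x}^*$
and the multiplier $\g{\lambda}^*$ nearest to $\g{\lambda}^0$. Then
\[
\E R_k^2 \le M\left( 1-\frac{1}{M} \right)^kR_0^2, \qquad
M = C\left( 1+\frac{1}{\tau_1}+\frac{1}{\tau_2} \right),
\]
where $C \ge 1$ depends only on $\gamma$.
\end{theorem}

\begin{proof}
The solution is unique, and the multipliers form the affine set
$\g{\lambda}^* + \ker\m{A}\tr$. Hence $\g{\lambda}_e^0$ lies in the range of
$\m{A}$. The same holds for every $\m{r}^k$, and so for every $\g{\lambda}_e^k$.
Strong convexity and the $\omega$-Lipschitz continuity of $\nabla f$ give
\[
\tau_1\|\m{x}_e^k\|^2 \le 2\Delta_f(\m{x}^k) + \|\m{r}^k\|^2, \qquad
\|\nabla f(\m{x}^k)-\nabla f(\m{x}^*)\|^2 \le 2\omega\Delta_f(\m{x}^k).
\]
The positive eigenvalues of $\m{A}(\m{I}+\m{Q})^{-1}\m{A}\tr$ lie in
$[\tau_2/(1+\tau_2),1]$. Solving (\ref{gsplit}) for $\m{A}\tr\g{\lambda}_e^k$, we
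obtain
\[
\frac{\tau_2}{1+\tau_2}\|\g{\lambda}_e^k\|^2
\le \|\m{A}\tr\g{\lambda}_e^k\|_{(\m{I}+\m{Q})^{-1}}^2
\le 3\left( e_k^2 + 2\omega\Delta_f(\m{x}^k) \right).
\]
Thus $R_k^2 \le C(1+1/\tau_1+1/\tau_2)(e_k^2+\Delta_f(\m{x}^k))$. We have
$\Delta_f(\m{x}^k) = G_{k-1}$ for $k \ge 1$ and
$\Delta_f(\m{x}^0) \le \omega R_0^2/2$. Lemma~\ref{L-key} therefore gives
$\sum_{k \ge 0}\E R_k^2 \le MR_0^2$.

The permutations are independent, so the same bound holds conditionally when the
method is started at iteration $K$. Hence, the tails
$H_K = \sum_{k \ge K}\E R_k^2$ satisfy $H_K \le M\,\E R_K^2 = M(H_K-H_{K+1})$. It
follows that $\E R_k^2 \le H_k \le (1-1/M)^kMR_0^2$.
\end{proof}

\begin{remark}
Suppose that $f$ is strongly convex with modulus $\nu$. Let
$\zeta = \max_i\zeta_i$, let $a = \max_i\|\m{A}_i\|$, and let $s$ be the smallest
positive singular value of $\m{A}$. The choices $\gamma = 1$, $\rho = \nu/s^2$,
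and $\m{D} = 64(\rho a^2+\zeta)\m{I}$ give
\[
M = O\left( \frac{\zeta}{\nu} + \frac{a^2}{s^2} \right).
\]
For a nonsingular linear system with $m$ scalar blocks and unit columns, the
choice $\m{D} = 64\rho\m{I}$ gives $M = O(s^{-2})$. For comparison, the bound in
{\rm \cite{SLY20}} for the exact method is $O(ms^{-2})$ sweeps per digit, and it
applies only to the expected iterate.
\end{remark}

\section{Comparison with Deterministic Updates}
\label{orders}

The next result shows that the proximal term alone does not account for
Theorem~\ref{T-global}. Its first part is a proximal version of the divergence
result in \cite{CHYY16}. Take $f = h = 0$, $\beta_i = 0$, $\m{b} = \m{0}$,
$\rho = 1$, and $m \ge 3$ scalar blocks, and let $\m{A}$ be a square matrix with
\begin{equation}\label{example}
\m{A}\tr\m{A} = (1-\eta)\m{11}\tr + \eta\m{I}, \qquad 0 < \eta \le 1/2,
\end{equation}
where $\m{1}$ is the vector of ones. The columns of $\m{A}$ have unit length.

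\begin{theorem}\label{T-order}
Let $\gamma \in (0,2)$ and $\m{D} = \delta\m{I}$, and consider the problem
$(\ref{example})$.
\begin{itemize}
\item[{\rm (a)}] For every $\delta > 0$ and all sufficiently small $\eta$, the
iteration with any fixed order in Step~$2$ is unbounded for almost every starting
point.
\item[{\rm (b)}] If all blocks are updated simultaneously, so that
$\m{d}^k = \m{g}^k/\delta$, then the spectral radius of the iteration is at least
$(1-4\eta/m)^{1/2}$ for every $\delta > 0$.
\item[{\rm (c)}] With a random order and $\delta = c_\gamma$, the conclusion of
Theorem~$\ref{T-linear}$ holds with $M \le C/\eta$.
\end{itemize}
\end{theorem}

\begin{proof}
In (a) and (b), $\m{d}^k = \m{L}^{-1}\m{g}^k$ for a fixed matrix $\m{L}$. Suppose
that $\m{A}\tr\m{Av} = \epsilon\m{Lv}$ with $\m{v} \ne \m{0}$, where $\epsilon$
and $\m{v}$ may be complex. The pairs
$(\m{x},\g{\lambda}) = (p\m{v},q\m{Av})$ form an invariant subspace, on which the
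iteration is $p^+ = p-\epsilon(p+q)$ and $q^+ = q+\gamma p^+$. Hence, the roots
$z$ of
\begin{equation}\label{char}
(z-1)^2 + (1+\gamma)\epsilon(z-1) + \gamma\epsilon = 0
\end{equation}
are eigenvalues of the iteration. Their product is $1-\epsilon$.

In (a), we may assume by symmetry that the order is $1,\ldots,m$. Then $\m{L}$
has $\delta$ on the diagonal, $1-\eta$ below it, and zero above it. An $m$ by $m$
matrix with entries $x$ on the diagonal, $y_1$ above it, and $y_2 \ne y_1$ below
it has determinant $[y_1(x-y_2)^m - y_2(x-y_1)^m]/(y_1-y_2)$. For $t \ne 0$, this
gives
\[
\det(\m{A}\tr\m{A} - \eta t\m{L}) = \frac{\eta^{m-1}}{t}F_\eta(t), \quad
F_\eta(t) = (1+t(1-\eta-\delta))^m - (1-\eta t)(1-t\delta)^m .
\]
The polynomial $F_0$ is nonzero, since $F_0'(0) = m$. It vanishes at the number
$t_0$ defined by
\[
\frac{1}{t_0} = \delta + \frac{1}{e^{2\pi\mathrm{i}/m}-1},
\]
which is not real because $m \ge 3$. By Hurwitz's theorem, $F_\eta$ has a root
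$t_\eta \to t_0$ as $\eta \to 0$. For $\epsilon = \eta t_\eta$, the roots of
(\ref{char}) are
\[
z = 1 \pm \sqrt{-\gamma t_0\eta} + o(\sqrt{\eta}).
\]
The number $\sqrt{-\gamma t_0}$ has a nonzero real part, so one root has
$|z| > 1$ when $\eta$ is small. The iterates are then unbounded unless the
starting point lies in a proper subspace.

In (b), $\m{L} = \delta\m{I}$. If $\delta < m/4$, then
$\epsilon = \|\m{A}\|^2/\delta \ge m/(2\delta) > 2$ is an eigenvalue of
$\m{L}^{-1}\m{A}\tr\m{A}$, and (\ref{char}) has a root with $|z| > 1$. If
$\delta \ge m/4$, then the eigenvalue $\epsilon = \eta/\delta \le 4\eta/m$ yields
a root with $|z|^2 \ge 1-4\eta/m$.

Part (c) is Theorem~\ref{T-linear} with $\tau_1 = \tau_2 = \eta/c_\gamma$.
\end{proof}

\section{Conclusion}
\label{conclusion}

A linearized multiblock ADMM with a freshly shuffled order was shown to converge
almost surely on every separable convex problem that has a saddle point, once
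the nonsmooth terms are assigned to a copy of the variables. The method needs no
back substitution and no rank condition, it accepts every dual stepsize in
$(0,2)$, and its proximal weights are chosen block by block. The ergodic rate is
$O(1/k)$, and the rate is linear for smooth strongly convex problems, with
constants independent of the number of blocks. The constant in (\ref{Dcond}) is
probably far from the best possible. In particular, almost sure convergence on
linear systems with exact block minimization and $\gamma = 1$ is not decided by
our analysis.

\end{document}
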